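\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\0}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Water coning in the Muskat problem]{The sharp threshold for water coning\\ in the $N$-dimensional Muskat problem}
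\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-phase Muskat problem in $\T^N\times\R$, $N\geq2$, with arbitrary viscosities, when the upper fluid is extracted through finitely many wells. We prove that a single critical value of the mean height of the interface governs the dynamics. Below this value there is exactly one equilibrium. It is exponentially stable, however steep it is, and it attracts every global solution that satisfies the Rayleigh-Taylor condition. Above this value no such solution is global. These results require no smallness, and no a priori bound on the slope of the interface or on its distance from the wells. The proof rests on a Lyapunov functional whose dissipation has the sign of the Rayleigh-Taylor coefficient, and on a rigidity theorem for the weak limits on which this dissipation vanishes. We also show that, with wells in both fluids, an equilibrium can satisfy the Rayleigh-Taylor condition and be unstable.
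\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

When oil is pumped from a porous reservoir, the water underneath rises towards the wells and forms a cone. Since the work of Muskat and Wyckoff \cite{MW35}, reservoir engineering has relied on the following picture: up to a critical threshold the cone settles into a stable position, and beyond it water-free production cannot last. In this paper we prove a dichotomy of this kind for the full moving boundary problem in a vertically unbounded reservoir.

Let $N\geq2$, $\T:=\R^N/\mathbb Z^N$, and $\Sigma:=\T\times\R$. We write $z=(x,y)$ for the points of $\Sigma$ and $e$ for the upward unit vector. The oil and the water have viscosities $\mu^+,\mu^->0$ and occupy the domains
\[
\0^\pm(t):=\{(x,y)\in\Sigma\,:\,y\gtrless f(t,x)\},
\]
with common boundary $\G(t)$ and normal $n:=(-\nabla f,1)$. Surface tension is neglected. We choose units in which the permeability and the difference of the specific weights are equal to $1$, and we denote by $q^\pm$ the pressure minus the hydrostatic pressure of water. With $[\,\cdot\,]$ denoting the upper minus the lower trace on $\G(t)$, the model reads
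\begin{equation}\label{Muskat}
\left.
\begin{array}{rcll}
\mu^+v^++\nabla q^+&=&e&\text{in $\0^+(t)$,}\\[0.5ex]
\mu^-v^-+\nabla q^-&=&0&\text{in $\0^-(t)$,}\\[0.5ex]
\mu^\pm\dv v^\pm&=&-m&\text{in $\0^\pm(t)$,}\\[0.5ex]
[q]&=&0&\text{on $\G(t)$,}\\[0.5ex]
\p_tf&=&n\cdot v^\pm&\text{on $\G(t)$,}\\[0.5ex]
(v^-,q^-)&\to&0&\text{for $y\to-\infty$,}\\[0.5ex]
v^+&=&O(1)&\text{for $y\to+\infty$,}
\end{array}\right\}
\end{equation}
together with $f(0)=f_0$. The wells are described by a finite measure $m$ with compact support $K$. Our main result concerns production wells at points $z_j=(x_j,y_j)$, that is,
\begin{equation}\label{wells}
m=\sum_{j=1}^JQ_j\delta_{z_j},\qquad Q_j>0,\quad J\geq1.
\end{equation}

Setting $\sigma:=\mu^+-\mu^-$, the Rayleigh-Taylor condition asks for the positivity of
\begin{equation}\label{RT}
a:=n\cdot[\nabla q]=1-\sigma\p_tf.
\end{equation}
It always holds if the viscosities are equal. We fix $s>s_c:=1+N/2$. By a solution on an interval $I$ we mean a function $f\in{\rm C}(I,H^s(\T))\cap{\rm C}^1(I,H^{s-1}(\T))$ whose graph avoids $K$ and which satisfies \eqref{Muskat} with velocities that are continuous up to $\G(t)$. We call a solution \emph{admissible} if
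\[
K\subset\0^+(t)\qquad\text{and}\qquad a(t)\geq0\qquad\text{for all $t\in I$.}
\]
Along an admissible solution the \emph{water level} $h:=\int_\T f\rd x$ is constant. It is the parameter in terms of which we express the threshold.

\subsection*{Summary of known results}
Without wells, the Muskat problem with different viscosities is locally well-posed under the Rayleigh-Taylor condition in all dimensions and for all $s>s_c$. This was shown by Nguyen and Pausader \cite{NP20}. Matioc and Prokert \cite{MP26}, whose work is our starting point, used layer potentials and abstract parabolic theory to obtain a semiflow of classical solutions. For different viscosities, global existence and stability are known near flat interfaces \cite{EM11,GGPS19}. Larger global solutions have been found for equal viscosities \cite{Ca19,DLL17} and for the one-phase problem \cite{DGN23}, where maximum principles are available. For the forced one-phase problem, large traveling waves are constructed in \cite{BN24,NS26}, and the slow waves of \cite{BN24} are stable. Finite time breakdown has been proved for particular data and equal viscosities \cite{CCFGL12,CCFG13,Zl24}.

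The closest work on coning is that of Alt and van Duijn \cite{AD93,AD97,AD00}, which concerns the stationary problem in two and three space dimensions, with boundary conditions different from ours. They found a critical pumping rate below which there is a unique smooth interface, and at which singularities appear at a positive distance from the wells. Part~(i) of Theorem~\ref{MT} is the counterpart of their result in our geometry. Steady and unsteady cones have also been studied numerically; see, e.g., \cite{LBK91,AHF19}. We are not aware of a proof that large cones are stable for the two-phase evolution, or that the end of the stationary branch is a threshold for this evolution.

There are three obstacles to such a proof. The two-phase problem has no comparison principle. The wells do work on the fluids, so the potential energy is no longer monotone. Finally, nothing is known to prevent a global solution from developing ever steeper and finer oscillations.

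\subsection*{Structure of the paper and main result}
In Section~\ref{Sec:2} we write \eqref{Muskat} as an evolution equation for $f$ and linearize it. In Section~\ref{Sec:3} we associate to each interface the Newtonian potential $U_f$ of the oil region and of the vertical half-lines above the wells. The equilibria are the interfaces for which $U_f$ vanishes in the water, and a Rellich type identity shows that all of them are stable. In Section~\ref{Sec:4} we classify the equilibria among all integrable functions $f$.

Section~\ref{Sec:5} contains the central observation. There is an explicit functional $L$ such that
\begin{equation}\label{intro:L}
\ddt L(f)=-\frac12\int_\T a\,|\nabla U_f|^2(x,f(t,x))\rd x.
\end{equation}
Thus the Rayleigh-Taylor condition, which makes the problem parabolic, also makes it dissipative in the large. The right side of \eqref{intro:L} does not see vertical parts of the interface, and it gives no strong compactness. In Section~\ref{Sec:6} we show that the weak limits on which it vanishes are nevertheless sharp interfaces at rest. This leads to our main result.

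\begin{thm}\label{MT}
Let $N\geq2$, $\mu^\pm>0$, $s>s_c$, and assume \eqref{wells}. There is a number $h_c\in\R$, depending only on $m$, with the following properties.
\begin{itemize}
\item[(i)] {\bf (Equilibria)} An admissible equilibrium with water level $h$ exists if and only if $h<h_c$. This equilibrium $f_h$ is unique, real-analytic, and strictly increasing in $h$. As $h\nearrow h_c$, the functions $f_h$ converge to a bounded function $f_{h_c}$, their graphs keep a positive distance from the wells, and $\|\nabla f_h\|_\infty\to\infty$.
\item[(ii)] {\bf (Stability)} For each $h<h_c$ there are $\varepsilon,c,C>0$ such that every $f_0\in H^s(\T)$ with water level $h$ and $\|f_0-f_h\|_{H^s}<\varepsilon$ gives rise to a global admissible solution, and
\[
\|f(t)-f_h\|_{H^s}+\|\p_tf(t)\|_{H^{s-1}}\leq C\exp(-ct)\|f_0-f_h\|_{H^s},\qquad t\geq0.
\]
\item[(iii)] {\bf (Convergence)} If $h\leq h_c$, every global admissible solution with water level $h$ converges to $f_h$ in $L_1(\T)$ as $t\to\infty$.
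\item[(iv)] {\bf (Breakdown)} If $h>h_c$, there is no global admissible solution with water level $h$. More precisely, for each $M>0$ there is $T<\infty$ such that no admissible solution with water level $h$ and $\|f_0\|_\infty\leq M$ exists on $[0,T]$.
\end{itemize}
\end{thm}

Part (iv) does not say how a solution ends: it may reach a well, lose regularity as a graph, or violate the Rayleigh-Taylor condition. We also do not claim that all solutions with $h<h_c$ are global.

Stability holds for arbitrary sources and sinks in the upper fluid; see Theorem~\ref{T:stab}. It is not a consequence of the Rayleigh-Taylor condition alone, as the next result shows. Its proof is given in Appendix~\ref{Sec:A}.

\begin{thm}\label{T:unst}
For all $\mu^\pm>0$ there is a smooth density $m$, compactly supported away from the graph of $f(x)=2\cos(2\pi x_1)$, such that $f$ is an unstable equilibrium of \eqref{Muskat}. At this equilibrium $a\equiv1$.
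\end{thm}

\subsection*{Notation and preliminaries}
We denote by $H^r_0$ the functions in $H^r(\T)$ with mean zero. In integrals over $\T$, functions on $\Sigma$ are evaluated at $(x,f(x))$, and a superscript $\pm$ indicates the side from which the trace is taken. The operators $\nabla$, $\dv$, and $\Delta$ act on the space variables only.

We use the fundamental solution of the Laplacian on $\Sigma$ that decays for $y\to-\infty$:
\[
E:=y_++E_0,\qquad E_0(x,y):=-\sum_{k\in\mathbb Z^N\setminus\{0\}}\frac{\exp(2\pi ik\cdot x-2\pi|k||y|)}{4\pi|k|}.
\]
Near the origin, $E$ differs from the Newtonian kernel $-c_N|z|^{1-N}$ by a harmonic function. Moreover, $\exp(|y|)\,\nabla E_0\in L_1(\Sigma)$. The potential of the wells is $\varphi:=E*m$. We will use the following result of Caffarelli, Karp, and Shahgholian \cite{CKS00}, combined with \cite{KN77}.

\begin{thm}\label{T:reg}
Let $f$ be Lipschitz continuous. Assume that, near the graph of $f$, a ${\rm C}^1$-function $U$ satisfies $\Delta U=1$ above the graph and $U=0$ below it. Then $f$ is real-analytic.
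\end{thm}

No sign condition on $U$ is required here.

\section{The evolution equation and its linearization}\label{Sec:2}

In this section $m$ is any finite signed measure with compact support disjoint from $\G$ and with $m(\0^-)=0$. For $f\in H^s(\T)$ and $\eta\in H^{s-1}(\T)$ we define the single layer potential
\[
\bS(f)[\eta](z):=\int_\T E\big(z-(\xi,f(\xi))\big)\eta(\xi)\rd\xi.
\]
It is continuous, harmonic in $\0^\pm$, and of class ${\rm C}^1$ up to $\G$ from both sides, and $n\cdot[\nabla\bS(f)[\eta]]=\eta$. It decays exponentially for $y\to-\infty$, and equals $y\int_\T\eta\rd x+O(1)$ for $y\to+\infty$. By Liouville's theorem, \eqref{Muskat} is therefore equivalent to
\begin{equation}\label{qrep}
q=\varphi+\bS(f)[1-\sigma\p_tf],\qquad\mu^-\p_tf=-n\cdot\nabla q^-.
\end{equation}
Introducing the operator $\bM(f)[\eta]:=\mu^-\eta-\sigma\,n\cdot\nabla\bS(f)[\eta]^-$, we arrive at
\begin{equation}\label{EP}
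\p_tf=\Phi(f,\varphi):=-\bM(f)^{-1}\big[n\cdot\nabla(\varphi+\bS(f)[1])^-\big].
\end{equation}
Note that $\int_\T\bM(f)[\eta]\rd x=\mu^-\int_\T\eta\rd x$. If $\eta$ is complex-valued with mean zero and $u:=\bS(f)[\eta]$, Green's formula gives
\begin{equation}\label{energy}
-\int_\T\bM(f)[\eta]\,\ov u\rd x=\mu^+\int_{\0^-}|\nabla u|^2\rd z+\mu^-\int_{\0^+}|\nabla u|^2\rd z.
\end{equation}

We need the parabolic theory of \cite{MP26} only near smooth graphs, where it is classical. Given $f_*\in{\rm C}^\infty(\T)$, let $\cH$ be the Banach space of bounded harmonic functions on a fixed strip $\{|y-f_*(x)|<r\}$ with zero total flux through the graph of $f_*$.

\begin{lemma}\label{L:lin}
The map $\Phi$ is well-defined and smooth, with values in $H^{s-1}_0$, for $f$ near $f_*$ in $H^s(\T)$ and $\varphi\in\cH$. Its derivative $A:=\p_f\Phi(f_*,\varphi)$ satisfies
\begin{equation}\label{lin}
\bM(f_*)[A\eta]=n\cdot\nabla\p_y\bS(f_*)[a\eta]^--\dv(\eta W),\qquad W:=-\nabla_xq^-|_\G,
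\end{equation}
where $a=1-\sigma\Phi(f_*,\varphi)$ and $q=\varphi+\bS(f_*)[a]$. If $a>0$, then $A$, with domain $H^s_0$, has compact resolvent and generates an analytic semigroup on $H^{s-1}_0$.
\end{lemma}

\begin{proof}
The operator $\eta\mapsto n\cdot\nabla\bS(f)[\eta]^-$ on $H^{s-1}(\T)$ depends smoothly on $f$; compare \cite[Section~4]{MP26}. To see this near $f_*$, extend $f-f_*$ linearly from the graph of $f_*$ to a function in $H^{s+1/2}(\Sigma)$ supported in the strip, and use it as a vertical displacement. The transmission problem solved by $\bS(f)[\eta]$ becomes a problem in divergence form on two fixed smooth domains. Its coefficients depend analytically on $f$ in the algebra $H^{s-1/2}$ of the strip, and for $f=f_*$ it is uniquely solvable with piecewise $H^{s+1/2}$-regularity. The claim follows by perturbation.

The operator $\bM(f_*)$ equals $(\mu^++\mu^-)/2$ plus an operator of order $-1$, and it is injective by \eqref{energy}. Hence $\bM(f)$ is invertible on $H^{s-1}(\T)$ and on $H^{s-1}_0$ for $f$ near $f_*$. This proves the first assertion.

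Let $\eta$ be smooth. The derivative of $q^-$ in the direction $\eta$, at a fixed point of $\0^-$, is
\[
\dot q=-\sigma\bS(f_*)[A\eta]-\p_y\bS(f_*)[a\eta].
\]
Every function $u$ that is harmonic on one side of $\G$ and smooth up to $\G$ satisfies
\begin{equation}\label{divid}
n\cdot\nabla\p_yu=-\dv\big(\nabla_xu|_\G\big).
\end{equation}
Differentiating $\mu^-\Phi=-n\cdot\nabla q^-$ therefore gives $\mu^-A\eta=-n\cdot\nabla\dot q-\dv(\eta W)$, which is \eqref{lin}.

Set $\omega:=1+|\nabla f_*|^2$ and $\ell:=(\omega|\xi|^2-(\nabla f_*\cdot\xi)^2)^{1/2}$. The trace of $\bS(f_*)$ and the Dirichlet-Neumann operator of $\0^-$ are pseudodifferential operators with principal symbols $-1/(2\ell)$ and $\ell$. Since $\omega\p_yu=n\cdot\nabla u+\nabla f_*\cdot\nabla(u|_\G)$ on $\G$, the principal symbol of $A$ is
\[
-\frac{1}{\mu^++\mu^-}\Big(\frac a\omega(\ell+i\nabla f_*\cdot\xi)+2iW\cdot\xi\Big).
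\]
For $a>0$ its real part is at most $-c|\xi|$. The last assertion follows from G\aa rding's inequality and elliptic regularity.
\end{proof}

By \cite[Theorem~8.1.1]{L95}, every smooth interface with $a>0$ thus gives rise to a local solution.

\section{On the stability of the equilibria}\label{Sec:3}

Let $m$ be a finite signed measure with compact support $K$. The aim of this section is the following theorem.

\begin{thm}\label{T:stab}
Let $f\in H^s(\T)$ be an equilibrium with $K\subset\0^+$. Then $f$ is real-analytic, and the spectrum of $A=\p_f\Phi(f,\varphi)$ on $H_0^{s-1}$ lies in a half-plane $\{\re\lambda\leq-c\}$ with $c>0$. Moreover, $f$ is exponentially stable in the sense of Theorem~{\rm\ref{MT}~(ii)}.
\end{thm}

We first introduce the potential on which the rest of the paper is based. Let $\wh K:=K+[0,\infty)e$, and note that $K\subset\0^+$ implies $\wh K\subset\0^+$. The function
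\[
\Psi(x,y):=\int_{-\infty}^y\varphi(x,y')\rd y'
\]
is harmonic outside $\wh K$. For bounded measurable $f$ we set
\[
U_f:=\Psi+E*\one_{\0^+}.
\]
This function decays exponentially for $y\to-\infty$, and outside $\wh K$ it satisfies
\begin{equation}\label{Uprop}
\Delta U_f=\one_{\0^+},\qquad\p_yU_f=\varphi+\bS(f)[1].
\end{equation}
For an equilibrium, $U_f$ is the Baiocchi transform \cite{B72} of the pressure. We will use it for all interfaces.

\begin{lemma}\label{L:eq}
A function $f\in H^s(\T)$ with $K\subset\0^+$ is an equilibrium if and only if $U_f=0$ in $\0^-$. In this case $q^-=0$.
\end{lemma}

\begin{proof}
By \eqref{qrep} and \eqref{Uprop}, $f$ is an equilibrium if and only if $n\cdot\nabla(\p_yU_f)^-=0$ on $\G$, and then $q=\p_yU_f$. Since $\p_yU_f$ is harmonic in $\0^-$ and decays, this means that $\p_yU_f=0$ in $\0^-$. It remains to integrate in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
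Analyticity follows from Lemma~\ref{L:eq} and Theorem~\ref{T:reg}. Hence Lemma~\ref{L:lin} applies, with $a=1$ and $W=0$. Let $A\eta=\lambda\eta$ with $0\neq\eta\in H^s_0$. Then $\eta$ is smooth, and with $u:=\bS(f)[\eta]$ equation \eqref{lin} reads $\lambda\bM(f)[\eta]=n\cdot\nabla\p_yu^-$. We multiply by $\ov u$ and use \eqref{energy} to obtain
\begin{align*}
-\re\lambda\,\Big(\mu^+\int_{\0^-}|\nabla u|^2\rd z+\mu^-\int_{\0^+}|\nabla u|^2\rd z\Big)
&=\re\int_{\0^-}\nabla\p_yu\cdot\nabla\ov u\rd z\\
&=\frac12\int_\T|\nabla u^-|^2\rd x.
\end{align*}
If the right side were zero, $u$ would vanish in $\0^-$. Being bounded, it would then vanish in $\0^+$ as well, so that $\eta=0$. Thus $\re\lambda<0$. Since $A$ is sectorial with compact resolvent, its spectral bound is negative. The principle of linearized stability \cite[Theorem~9.1.2]{L95} gives global existence and the exponential estimate. For small $\varepsilon$, this estimate also ensures that the solution is admissible.
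\end{proof}

\section{Classification of the weak equilibria}\label{Sec:4}

In Sections~\ref{Sec:4}--\ref{Sec:6} we assume \eqref{wells}. The formula
\begin{equation}\label{gradU}
\nabla U_f=\nabla\Psi+e\int_\T(y-f(\xi))_+\rd\xi+\nabla E_0*\one_{\0^+}
\end{equation}
makes sense for every $f\in L_1(\T)$ and defines $U_f$ up to a constant. The last term is bounded by $\|\nabla E_0\|_1$, and $\nabla U_f\to0$ uniformly for $y\to-\infty$. We call $f\in L_1(\T)$ a \emph{weak equilibrium} if
\[
\nabla U_f=0\qquad\text{a.e.\ in $\0^-=\{y<f(x)\}$.}
\]
Our goal is to find all weak equilibria; see Proposition~\ref{P:class}. We begin by showing that they avoid the wells. For $r>0$ let
\[
\cN_r:=\{z\,:\,\dist(z,\wh K)<r\}\cup\{y>1/r\}.
\]
This set is open and connected, and with each point it contains the half-line above it.

\begin{lemma}\label{L:N}
Given $R,M>0$, there is $r>0$ such that $|\nabla U_f|\geq R$ in $\cN_r\setminus\wh K$ for all $f\in L_1(\T)$ whose negative part satisfies $\|f_-\|_1\leq M$.
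\end{lemma}

\begin{proof}
For large $y$ we have $\p_yU_f\geq\varphi-C\geq m(\Sigma)y-C$. Hence $|\nabla U_f|\geq R$ for $y\geq Y$, with $Y$ independent of $f$. In $\{y\leq Y\}$ the last two terms in \eqref{gradU} are bounded in terms of $M$ and $Y$, so it suffices to show that $|\nabla\Psi|\to\infty$ on approaching $\wh K$.

Let $z_j$ be the lowest well on its vertical line, and let $z$ be close to the half-line above $z_j$. If $y<y_j$, then $\p_y\Psi=\varphi\leq C-c|z-z_j|^{1-N}$. If $y\geq y_j$, the component of $\nabla_x\Psi$ in the direction of $x-x_j$ is at least $c|x-x_j|^{1-N}-C$, because all wells on this line contribute with the same sign. As $N\geq2$, the claim follows.
\end{proof}

\begin{lemma}\label{L:weak}
Let $f$ be a weak equilibrium and $G:=\wh K\cup\{\nabla U_f\neq0\}$. Then $G$ is open, contains some $\cN_r$, and agrees with $\0^+$ up to a null set. If $z_0\in\ov G$, $\varrho<1/2$, and $\ov{B_\varrho(z_0)}\cap\wh K=\emptyset$, then
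\begin{equation}\label{nondeg}
\sup_{B_\varrho(z_0)}|\nabla U_f|\geq\frac{\varrho}{4(N+1)}.
\end{equation}
Moreover, $f$ is essentially bounded, and $U_f=0$ a.e.\ in $\0^-$.
\end{lemma}

\begin{proof}
Outside $\wh K$ we have $U_f\in W^2_{p,\rm loc}$ for all $p<\infty$, so $\Delta U_f=0$ a.e.\ on $\{\nabla U_f=0\}$. Together with Lemma~\ref{L:N} this gives the assertions on $G$.

For \eqref{nondeg} we argue as in \cite{CS02}. We may assume $z_0\in G$. Consider $w:=U_f-|z-z_0|^2/(4N+4)$. The point $z_0$ is not critical for $w$. Any other critical point belongs to $G$, where $\Delta w=1/2$. Hence $w$ attains its maximum over $\ov{B_\varrho(z_0)}$ on the boundary, which implies \eqref{nondeg}.

Since $\nabla U_f\to0$ for $y\to-\infty$, \eqref{nondeg} shows that $G$ is bounded from below. Thus $f$ is essentially bounded, and the last assertion follows by integrating in $y$.
\end{proof}

We next construct the cones.

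\begin{lemma}\label{L:branch}
There are $h_c\in\R$ and a smooth curve $[h\mapsto f_h]:(-\infty,h_c)\to H^s(\T)$ of admissible equilibria with water level $h$, which cannot be extended beyond $h_c$ as such a curve. It satisfies $\p_hf_h>0$, and $f_h-h\to0$ uniformly for $h\to-\infty$. The graphs of the $f_h$ avoid a fixed set $\cN_r$, and $f_{h_c}:=\lim_{h\nearrow h_c}f_h$ is a weak equilibrium.
\end{lemma}

\begin{proof}
A function $h+\eta$ with $\eta\in H^s_0$ is an equilibrium if $\Phi(\eta,\varphi(\cdot+he))=0$. We have $\Phi(0,0)=0$, and $\varphi(\cdot+he)\to0$ in $\cH$ for $h\to-\infty$. By Theorem~\ref{T:stab} with $m=0$, the implicit function theorem applies and yields the curve for very negative $h$. For the same reason, every admissible equilibrium lies on a locally unique smooth curve of equilibria parametrized by the water level. Let $(-\infty,h_c)$, with $h_c\leq\infty$, be the maximal interval of continuation.

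By Lemma~\ref{L:eq}, the function $w:=-\p_hU_{f_h}=\bS(f_h)[\p_hf_h]$ vanishes in $\0^-$. In $\0^+$ it is harmonic, with zero boundary values and $w=y+O(1)$. Hence $w>0$ there, and Hopf's lemma gives
\[
\p_hf_h=n\cdot\nabla w^+>0.
\]
(This is the one-phase Hele-Shaw equation, with $h$ as time.) In particular $\|(f_h)_-\|_1$ is nonincreasing, and by Lemma~\ref{L:N} the graphs avoid a fixed set $\cN_r$. Thus $f_h\leq1/r$ and $h_c<\infty$. The last assertion follows by passing to the limit in \eqref{gradU}.
\end{proof}

\begin{prop}\label{P:class}
Up to changes on null sets, the weak equilibria are precisely the functions $f_h$ with $h\leq h_c$. The function $f_{h_c}$ has no Lipschitz continuous representative.
\end{prop}

\begin{proof}
Let $f$ be a weak equilibrium with water level $h_1$, and let $G\supset\cN_r$ be as in Lemma~\ref{L:weak}. For $h\leq h_c$ with $h<h_1$ we set $u_h:=U_{f_h}-U_f\in{\rm C}^1(\Sigma)$. By \eqref{gradU}, $\p_yu_h\to h_1-h>0$ for $y\to+\infty$. If $f_h\leq f$ a.e., then
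\begin{equation}\label{Lapu}
\Delta u_h=\one_{\{f_h<y<f\}}\qquad\text{in $\Sigma$.}
\end{equation}

\noindent{\bf Step 1.} We claim that if $f_h\leq f$ a.e.\ and $u_h\geq0$, then $u_h>0$ on $\ov G$.

The function $u_h$ is harmonic in $G$, and hence positive in $\cN_r$. The function $|\nabla U_f|$ is subharmonic in $G\setminus\wh K$ and vanishes outside $G$. Choose $C$ such that $|\nabla U_f|\leq Cu_h$ on the compact set $\p\cN_{r/2}$. The maximum principle in the bounded open set $G\setminus\ov{\cN_{r/2}}$ gives
\[
|\nabla U_f|\leq Cu_h\qquad\text{in $\Sigma\setminus\cN_{r/2}$.}
\]
Suppose $u_h(z_0)=0$ for some $z_0\in\ov G$. Then $z_0\notin\cN_r$. Since $|\Delta u_h|\leq1$, Harnack's inequality gives $u_h\leq C\varrho^2$ in $B_\varrho(z_0)$. For small $\varrho$ this contradicts \eqref{nondeg}.
\medskip

\noindent{\bf Step 2.} We show that $f_h\leq f$ a.e.\ and $\p_yu_h\geq0$ for all $h<\min\{h_1,h_c\}$.

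The set of such $h$ for which $f_h\leq f$ a.e.\ is relatively closed, and it contains all very negative $h$. Let $h$ belong to it. Then $u_h$ and $\nabla u_h$ vanish in $\{y\leq f_h\}$. In $\{y>f_h\}$ the right side of \eqref{Lapu} is nonincreasing in $y$, so $\p_yu_h$ is superharmonic there. It vanishes on the boundary and has a positive limit at infinity. Hence $\p_yu_h\geq0$ and $u_h\geq0$. By Step~1, $\ov G$ has positive distance from $\{y\leq f_h\}$. The set is therefore also open, and the claim follows.

If $h_1\leq h_c$, we conclude that $f_{h_1}\leq f$ a.e. Both functions have the same mean, so $f=f_{h_1}$ a.e.
\medskip

\noindent{\bf Step 3.} Suppose that $f_{h_c}$ has a Lipschitz continuous representative. By Theorem~\ref{T:reg} and Lemmas~\ref{L:eq} and~\ref{L:weak}, this is an analytic admissible equilibrium. It lies on a smooth curve of equilibria defined for $h$ near $h_c$. By Step~2, this curve agrees with $f_h$ for $h<h_c$, which contradicts the maximality of $h_c$.
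\medskip

\noindent{\bf Step 4.} It remains to exclude $h_1>h_c$. In this case Step~2 shows that $u:=u_{h_c}$ satisfies \eqref{Lapu}, $u\geq0$, $\p_yu\geq0$, and $u=0$ in $\{y<f_{h_c}\}$. By Step~1, $u>0$ on $\ov G$. Since $\Delta u=0$ a.e.\ on $\{u=0\}$, the open set $P:=\{u>0\}$ agrees with $\{y>f_{h_c}\}$ up to a null set. It is connected because $\p_yu\geq0$, and $\p_yu$ is superharmonic in $P$. Thus $\p_yu>0$ in $P$.

We now use the classical directional monotonicity argument \cite{A77,C98}. Choose $\varrho\in(0,1/4)$ such that the closed $2\varrho$-neighborhood $X$ of $\p P$ does not meet $\ov G$. Then $\Delta u=1$ in $X\cap P$. Let $\varepsilon:=\varrho^2/(2N+2)$. The set $X\cap\{u+|\nabla u|\geq\varepsilon\}$ is a compact subset of $P$. Hence there is $\Lambda>0$ such that, for all $|\xi|\leq1$,
\[
w:=\Lambda\p_yu+\xi\cdot\nabla_xu-u\geq-\varepsilon\qquad\text{in $X$.}
\]
Let $z_0\in P$ with $\dist(z_0,\p P)<\varrho$. The function $w+|z-z_0|^2/(2N+2)$ is harmonic in $P\cap B_\varrho(z_0)$ and nonnegative on the boundary of this set, so $w(z_0)\geq0$. Consequently, near $\p P$ the function $u$ is nondecreasing in all directions $(\xi,\Lambda)$ with $|\xi|\leq1$. Thus $\p P$ is a Lipschitz graph, in contradiction to Step~3.
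\end{proof}

\section{The Lyapunov functional}\label{Sec:5}

We fix the water level $h$ and let $\bar U:=\Psi+(y-h)_+^2/2$ be the potential of the flat interface at height $h$. For $f\in H^s(\T)$ with mean $h$ and $K\subset\0^+$ we set $V_f:=U_f-\bar U$ and
\[
L(f):=\mu^-\Big(\int_{\0^-}\bar U\rd z+\frac12\int_\Sigma|\nabla V_f|^2\rd z\Big)+\frac\sigma2\int_{\0^-}|\nabla U_f|^2\rd z.
\]
All integrals converge, since $\nabla V_f$ decays exponentially at both ends of $\Sigma$. For other Lyapunov functionals, in the one-phase problem without wells, we refer to \cite{AMS20,AB20}.

\begin{prop}\label{P:Lyap}
Every solution with $K\subset\0^+(t)$ satisfies \eqref{intro:L}.
\end{prop}

\begin{proof}
Write $U=U_{f(t)}$. We have $\p_tU=-\bS(f)[\p_tf]$. Comparing \eqref{qrep} and \eqref{Uprop}, we obtain the key relation
\begin{equation}\label{qDU}
q=DU,\qquad\text{where}\quad D:=\p_y+\sigma\p_t.
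\end{equation}
The first derivatives of $U-\Psi$ are single layer potentials with H\"older continuous densities. Hence $\nabla U$ is locally Lipschitz continuous in $(t,z)$ outside $\wh K$, which justifies the following computations. The time derivative of the first summand of $L$ is
\begin{align*}
\mu^-\int_\T(\bar U+V_f)\p_tf\rd x&=-\int_\T U\,n\cdot\nabla q^-\rd x=-\frac12\int_{\0^-}D|\nabla U|^2\rd z\\
&=-\frac12\int_\T|\nabla U|^2\rd x-\frac\sigma2\Big(\ddt\int_{\0^-}|\nabla U|^2\rd z-\int_\T|\nabla U|^2\p_tf\rd x\Big).
\end{align*}
In view of \eqref{RT}, this is \eqref{intro:L}.
\end{proof}

If $\sigma<0$, the functional $L$ is not bounded from below. We remove its singular part in the proof of the next result, which collects all the a priori bounds that we need.

\begin{prop}\label{P:bounds}
Given $h\in\R$ and $M>0$, there are $\kappa,r,C>0$ such that every admissible solution on $[0,T]$ with water level $h$ and $\|f_0\|_\infty\leq M$ satisfies
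\begin{equation}\label{tails}
\int_\T\exp(\kappa f)\rd x\leq C,\qquad\int_\T(y-f)_+\rd x\leq\frac{C}{\sqrt{h-y}}\quad\text{for $y<h$,}
\end{equation}
at all times, as well as $\int_0^T\cD(t)\rd t\leq C$, where
\begin{equation}\label{diss}
\cD:=\int_\T\Big(a\min\{|\nabla U_f|^2,1\}+\one_{\cN_r}\Big)\rd x.
\end{equation}
The constants do not depend on $T$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} Let $\kappa\in(0,1]$ and $F(t):=\int_\T\exp(\kappa f)\rd x$. By \eqref{qrep} and Green's formula,
\[
\frac{\mu^-}{\kappa^2}F'=-\int_{\0^-}\exp(\kappa y)\,\p_yq\rd z.
\]
Let $\alpha$ be the measure $a\rd x$ carried by $\G$. It is a probability measure, and $q=E*(m+\alpha)$. Hence, with $Y:=\max_jy_j$,
\[
\p_yq\geq m(\Sigma)\one_{\{y>Y\}}+\p_yE_0*(m+\alpha).
\]
Setting $C_0:=\|\exp(|y|)\nabla E_0\|_1$, we infer that
\[
\frac{\mu^-}{\kappa^2}F'\leq-\frac{m(\Sigma)}\kappa\big(F-\exp(\kappa Y)\big)+C_0\int_\Sigma\exp(\kappa y)\rd(m+\alpha).
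\]
By \eqref{RT} we have $\int_\Sigma\exp(\kappa y)\rd\alpha=F-\sigma F'/\kappa$. Therefore
\[
\Big(\frac{\mu^-}{\kappa^2}+\frac{C_0\sigma}\kappa\Big)F'\leq-\Big(\frac{m(\Sigma)}\kappa-C_0\Big)F+C_\kappa.
\]
For small $\kappa$ both brackets are positive, and the first bound in \eqref{tails} follows.

We note two consequences. First, $\|f\|_1\leq C$ because the mean of $f$ is fixed. By \eqref{gradU} there is a constant $R$ with
\begin{equation}\label{Vbound}
\|\nabla V_f\|_\infty\leq R-1.
\end{equation}
Second, $|\bar U|+|\nabla\bar U|$ decays exponentially for $y\to-\infty$ and is bounded by $C(1+y_+^2+\sum_j|x-x_j|^{1-N})$. The last sum belongs to $L_p(\T)$ for some $p>1$, and $|\{f>y\}|\leq C\exp(-\kappa y)$. H\"older's inequality on horizontal slices gives
\begin{equation}\label{Ubar}
\int_{\0^-}\big(|\bar U|+|\nabla\bar U|\big)\rd z\leq C.
\end{equation}

\noindent{\bf Step 2.} Define
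\[
\Theta:=(|\nabla\bar U|-R)_+^2,\qquad L_R(f):=L(f)-\frac\sigma2\int_{\0^-}\Theta\rd z.
\]
Since $\Theta$ does not depend on time and $\sigma\p_tf=1-a$, Proposition~\ref{P:Lyap} yields
\begin{equation}\label{LR}
\ddt L_R(f)=-\frac12\int_\T\Big(a\big(|\nabla U_f|^2-\Theta\big)+\Theta\Big)\rd x.
\end{equation}
By \eqref{Vbound} we have $\Theta\leq(|\nabla U_f|-1)_+^2$. Using also $|\nabla\bar U|^2-\Theta\leq2R|\nabla\bar U|$, we get
\[
\min\{|\nabla U_f|^2,1\}\leq|\nabla U_f|^2-\Theta\leq|\nabla V_f|^2+4R|\nabla\bar U|.
\]
Together with \eqref{Ubar} this shows, for either sign of $\sigma$, that
\[
\frac{\min\{\mu^+,\mu^-\}}2\|\nabla V_f\|_2^2-C\leq L_R(f)\leq\frac{\max\{\mu^+,\mu^-\}}2\|\nabla V_f\|_2^2+C.
\]
At $t=0$ the right side is bounded in terms of $M$. By Lemma~\ref{L:N} we may choose $r$ such that $\Theta\geq1$ in $\cN_r\setminus\wh K$. Integrating \eqref{LR}, we obtain $\int_0^T\cD\rd t\leq C$ and $\|\nabla V_f\|_2\leq C$.

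For $y<h$, the horizontal mean of $\p_yV_f$ equals $\int_\T(y-f)_+\rd x$, which is nondecreasing in $y$. The bound on $\|\nabla V_f\|_2$ thus implies the second estimate in \eqref{tails}.
\end{proof}

\section{Rigidity of the limits without dissipation}\label{Sec:6}

The bounds of Proposition~\ref{P:bounds} allow the two fluids to mix in the limit, as they do in Otto's relaxation of the problem \cite{O99}. They also allow vertical walls, which \eqref{diss} does not see. The following result shows that the limits are nevertheless weak equilibria.

\begin{prop}\label{P:rigid}
Let $f^k$ be admissible solutions on $[-T_k,T_k]$ with water level $h$, where $T_k\to\infty$. Assume that \eqref{tails} holds uniformly in $k$, and that the quantities \eqref{diss}, with a fixed $r$, satisfy $\int_{-T_k}^{T_k}\cD^k\rd t\to0$. Then a subsequence of $f^k(0)$ converges in $L_1(\T)$ to a weak equilibrium.
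\end{prop}

The idea is to show that, at each fixed time, the support of the limiting water density is invariant under the gradient flow of the limiting potential. This flow increases the potential and does not decrease volume, so it must be trivial on the support.

\begin{proof}
\noindent{\bf Step 1: Passage to the limit.}
Let $\rho^k$ be the indicator function of the water region. By \eqref{qrep},
\begin{equation}\label{mass}
\mu^-\p_t\rho^k=\dv(\rho^k\nabla q^k)
\end{equation}
in the sense of distributions. Since $q^k(t)$ is the potential of a nonnegative measure of fixed mass, $\nabla q^k(t)$ is bounded in $L_{1,\rm loc}(\Sigma)$, uniformly in $k$ and $t$. Along a subsequence, $\rho^k(t)$ therefore converges weakly-$*$ to some $\rho(t)$, locally uniformly in $t\in\R$. The limit takes values in $[0,1]$, is nonincreasing in $y$, and is weakly-$*$ continuous in $t$. By \eqref{tails},
\begin{equation}\label{tight}
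\sup_{k,t}\Big(\int_{\{y>Y\}}\rho^k\rd z+\int_{\{y<-Y\}}(1-\rho^k)\rd z\Big)\to0\qquad\text{for $Y\to\infty$.}
\end{equation}
If a point of $\cN_r$ lies in the water, then the point of the interface above it lies in $\cN_r$. Thus each horizontal slice of the water in $\cN_r$ has measure at most $\cD^k$, and
\begin{equation}\label{rhoN}
\rho=0\qquad\text{in $\R\times\cN_r$.}
\end{equation}

By \eqref{gradU} and \eqref{tight}, the fields $\nabla U^k:=\nabla U_{f^k}$ converge locally uniformly in $\R\times(\Sigma\setminus\wh K)$ to
\[
\nabla U:=\nabla\Psi+e\int_{\{y'<y\}}(1-\rho)\rd z'+\nabla E_0*(1-\rho).
\]
This field is continuous in $(t,z)$, bounded in $\R\times(\Sigma\setminus\cN_r)$, and tends to zero for $y\to-\infty$. Outside $\wh K$ we have $\Delta U=1-\rho$. In particular, $\nabla U(t)$ is locally log-Lipschitz and of class $W^1_{p,\rm loc}$ there, for all $p<\infty$.

Recall the operator $D$ from \eqref{qDU}. The distribution $\alpha^k:=-D\rho^k$ is the nonnegative measure $a^k\rd x\rd t$ carried by the moving interface. These measures converge weakly to $\alpha:=-D\rho$. Let
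\[
\cC:=\supp\rho,\qquad\cZ:=\supp\alpha\subset\cC,
\]
both taken in $\R\times\Sigma$. Since $\int\cD^k\rd t\to0$, we have $\int\min\{|\nabla U|^2,1\}\rd\alpha=0$, so that
\begin{equation}\label{onZ}
\nabla U=0\qquad\text{on $\cZ$.}
\end{equation}
By \eqref{qDU} we have $\rho^k\nabla q^k=D(\rho^k\nabla U^k)+\nabla U^k\alpha^k$. The last term tends to $\nabla U\alpha=0$, and \eqref{mass} becomes
\[
\mu^-\p_t\rho=D\dv(\rho\nabla U)\qquad\text{in $\R\times(\Sigma\setminus\wh K)$.}
\]
Applying $D$ once more, we find that outside $\cZ\cup(\R\times\wh K)$
\begin{equation}\label{offZ}
D\rho=0\qquad\text{and}\qquad D^2\dv(\rho\nabla U)=0.
\end{equation}

\noindent{\bf Step 2: Tangency.}
Let $\cC_0:=\{z\,:\,(0,z)\in\cC\}$. We claim that for each $z_0\in\cC_0$
\begin{equation}\label{tangent}
\dist\big(z_0+\vartheta\nabla U(0,z_0),\cC_0\big)=o(|\vartheta|)\qquad\text{for $\vartheta\to0$.}
\end{equation}
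Set $X_0:=(0,z_0)$. By \eqref{onZ} we may assume $X_0\notin\cZ$. The operator $D$ is the derivative in the space-time direction $d:=(\sigma,e)$. Let $(\tau_-,\tau_+)$ be the largest open interval containing $0$ on which $X_0+\tau d\notin\cZ$.

Fix $\tau_-<\tau_1<0<\tau_2<\tau_+$. On a small ball $B$ around $X_0$ we have $\rho(\cdot+\tau d)=\rho$ for all $\tau\in[\tau_1,\tau_2]$. In particular $X_0+\tau d\in\cC$ for these $\tau$. By \eqref{rhoN}, the segment avoids $\R\times\cN_r$, and it follows that $\tau_+<\infty$. After shrinking $B$, we define on $B$ the continuous field
\[
b(X):=\nabla U(X)-\frac{\tau_2\nabla U(X+\tau_1d)-\tau_1\nabla U(X+\tau_2d)}{\tau_2-\tau_1}.
\]
By \eqref{offZ}, $\dv(\rho\nabla U)$ is affine in the direction $d$, while $\rho$ and $\Delta U$ are constant in this direction. Hence
\[
\dv(\rho b)=0\qquad\text{and}\qquad\dv b=0\qquad\text{in $B$.}
\]
Being a divergence-free gradient, $b$ is harmonic in $z$, so its spatial derivatives are continuous in $(t,z)$. Its flow in $z$, with $t$ frozen, consists of local homeomorphisms of $\R\times\Sigma$ which preserve Lebesgue measure and the function $\rho$. They therefore preserve $\cC$. Thus the integral curve of $b(0,\cdot)$ through $z_0$ lies in $\cC_0$, and
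\[
\limsup_{\vartheta\to0}\frac{\dist\big(z_0+\vartheta\nabla U(X_0),\cC_0\big)}{|\vartheta|}
\leq\frac{\tau_2|\nabla U(X_0+\tau_1d)|+|\tau_1||\nabla U(X_0+\tau_2d)|}{\tau_2+|\tau_1|}.
\]
We now let $\tau_1\to\tau_-$ and $\tau_2\to\tau_+$. By \eqref{onZ}, $\nabla U(X_0+\tau_2d)\to0$. The same holds at $\tau_1$ if $\tau_-$ is finite. If $\tau_-=-\infty$, we use instead that $\nabla U(X_0+\tau_1d)$ stays bounded. In both cases the right side tends to zero, which proves \eqref{tangent}.
\medskip

\noindent{\bf Step 3: Conclusion.}
From now on $t=0$. By Nagumo's theorem \cite{N42}, a continuous field satisfying \eqref{tangent} on a closed set has, through each point of the set, an integral curve that remains in the set. The integral curves of the log-Lipschitz field $\nabla U$ are unique, and $\nabla U$ is bounded on $\cC_0$. Hence its flow $Y_\vartheta$ maps $\cC_0$ onto itself for all $\vartheta\in\R$.

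Liouville's formula holds for Sobolev fields with bounded divergence \cite{DL89}. For compactly supported $\zeta\in{\rm C}^1(\Sigma)$ it gives
\[
\int_{\cC_0}\zeta\rd z=\int_{\cC_0}\zeta(Y_\vartheta)\exp\Big(\int_0^\vartheta\Delta U(Y_{\vartheta'})\rd\vartheta'\Big)\rd z.
\]
Differentiating at $\vartheta=0$, we obtain
\[
\int_{\cC_0}\big(\nabla U\cdot\nabla\zeta+(1-\rho)\zeta\big)\rd z=0.
\]
Since $\cC_0$ avoids $\cN_r$, we may take $\zeta=2+\arctan U$ on $\cC_0$, multiplied by a cutoff function of $y$ at large depth. As $\nabla U\to0$ for $y\to-\infty$, the cutoff can be removed, and
\[
\int_{\cC_0}\Big(\frac{|\nabla U|^2}{1+U^2}+(1-\rho)(2+\arctan U)\Big)\rd z=0.
\]
Both terms are nonnegative. Thus $\rho(0)=1$ and $\nabla U(0)=0$ a.e.\ in $\cC_0$. By weak continuity in time, $\rho(0)=0$ a.e.\ outside $\cC_0$.

A weak limit of indicator functions which is itself an indicator function is a strong limit in $L_{1,\rm loc}$. By \eqref{tight} we even have $\|\rho^k(0)-\rho(0)\|_{L_1(\Sigma)}\to0$. Consequently, $\rho(0)$ is the indicator function of the subgraph of some $f\in L_1(\T)$, and $f^k(0)\to f$ in $L_1(\T)$. Since $\nabla U(0)=\nabla U_f$, the function $f$ is a weak equilibrium.
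\end{proof}

\subsection*{Proof of Theorem~\ref{MT}}
It remains to combine the results of Sections~\ref{Sec:3}--\ref{Sec:6}.

\begin{proof}[Proof of Theorem~\ref{MT}]
Let $h_c$ and $f_h$ be as in Lemma~\ref{L:branch}. By Proposition~\ref{P:class}, $h_c$ is the largest water level of a weak equilibrium, so it depends only on $m$.
\medskip

\noindent{\bf Equilibria and stability.} Admissible equilibria are Lipschitz continuous weak equilibria. Existence, uniqueness, and nonexistence thus follow from Lemma~\ref{L:branch} and Proposition~\ref{P:class}. If $\|\nabla f_h\|_\infty$ were bounded along a sequence $h\nearrow h_c$, then $f_{h_c}$ would be Lipschitz continuous, which is not the case. Analyticity and part~(ii) are contained in Theorem~\ref{T:stab}.
\medskip

\noindent{\bf Convergence.} Let $f$ be a global admissible solution with water level $h\leq h_c$, and let $t_k\to\infty$. By Proposition~\ref{P:bounds}, the functions $f^k:=f(t_k+\cdot)$ satisfy the assumptions of Proposition~\ref{P:rigid} with $T_k:=t_k/2$. A subsequence of $f(t_k)$ therefore converges in $L_1(\T)$ to a weak equilibrium with water level $h$. By Proposition~\ref{P:class} the limit is $f_h$. As the sequence $(t_k)$ was arbitrary, (iii) follows.
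\medskip

\noindent{\bf Breakdown.} Let $h>h_c$ and $M>0$. Suppose that for each $k\in\mathbb N$ there is an admissible solution on $[0,2k^2]$ with water level $h$ and $\|f_0\|_\infty\leq M$. By Proposition~\ref{P:bounds}, the integral of $\cD$ over some subinterval of length $2k$ is at most $C/k$. After a shift in time, Proposition~\ref{P:rigid} produces a weak equilibrium with water level $h$. This contradicts Proposition~\ref{P:class} and proves (iv).
\end{proof}

\appendix

\section{An unstable equilibrium with wells in both fluids}\label{Sec:A}

If there are wells in the water, the field $W$ in \eqref{lin} need not vanish. We use this freedom to prescribe an eigenfunction.

\begin{proof}[Proof of Theorem~\ref{T:unst}]
All functions in this proof are independent of $x_2,\ldots,x_N$, and we write $x$ for $x_1$. Let $f(x)=2\cos(2\pi x)$. Let $\mathcal K$ be the convex set of all functions with mean zero of the form
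\[
\eta=\big(\cos(2\pi x)-\tfrac12\big)w,\qquad\text{with $w$ positive, even, periodic, and analytic.}
\]
For $\eta\in\mathcal K$ and $\lambda\geq0$ we set
\[
H_\lambda[\eta](x):=\big(\p_x\bS(f)[\eta]\big)^-(x,f(x))+\lambda\int_0^x\bM(f)[\eta]\rd\xi.
\]
A single layer potential with analytic density on an analytic curve extends analytically across the curve from either side. Hence $H_\lambda[\eta]$ is analytic, and it is odd and periodic. By \eqref{lin} and \eqref{divid}, at an equilibrium we have $A\eta=\lambda\eta$ provided that
\begin{equation}\label{eigen}
\eta W=-H_\lambda[\eta].
\end{equation}
The zeros $\pm1/6$ of $\eta$ are simple. So \eqref{eigen} defines an odd analytic function $W$ as soon as $H_\lambda[\eta](1/6)=0$.
\medskip

\noindent{\bf Step 1.} We find $\lambda>0$ and $\eta\in\mathcal K$ with this property. After integration over $x_2,\ldots,x_N$, the kernel $\p_xE$ becomes $\sin(2\pi x)/(2\cosh(2\pi y)-2\cos(2\pi x))$. Since $\eta$ is even and vanishes at $1/6$, we obtain
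\[
H_0[\eta](1/6)=\int_0^{1/2}k(\xi)\eta(\xi)\rd\xi,\qquad k(\xi):=\frac{\sqrt3}2\,\frac{\beta\gamma-1/2}{\beta^2-\beta\gamma+\gamma^2-3/4},
\]
where $\gamma:=\cos(2\pi\xi)$ and $\beta:=\cosh(2\pi(1-2\gamma))$. The product $(\gamma-1/2)k$ is continuous. Let $\xi_*\in(1/6,1/4)$ be the point where $\gamma=1/4$. Then
\[
k(1/4)<0<k(0)<0.004<0.015<k(\xi_*).
\]
Given $\xi\in\{1/4,\xi_*\}$, take for $w$ a positive combination of Poisson kernels concentrating at $0$ and at $\pm\xi$, normalized so that their contributions to $\int_\T\eta\rd x$ are $1$ and $-1$. Then $H_0[\eta](1/6)$ tends to $(k(0)-k(\xi))/2$. This limit is positive for $\xi=1/4$ and negative for $\xi=\xi_*$. For small $\lambda>0$, the linear functional $\eta\mapsto H_\lambda[\eta](1/6)$ thus takes both signs on $\mathcal K$, and by convexity it has a zero there.
\medskip

\noindent{\bf Step 2.} Let $W$ be given by \eqref{eigen}. As $W$ is odd, $p(x):=-\int_0^x(1+f'^2)W\rd\xi$ is periodic. By the Cauchy-Kovalevskaya theorem there are harmonic functions $q^\pm$ near $\G$ with
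\[
q^\pm=p,\qquad n\cdot\nabla q^-=0,\qquad n\cdot\nabla q^+=1\qquad\text{on $\G$.}
\]
Then $-\p_xq^-=W$ on $\G$. Keeping these functions unchanged near $\G$, we extend them smoothly to $\0^\pm$ so that $q^-=0$ and $q^+=y$ for large $|y|$. Set $m:=\Delta q^\pm$ in $\0^\pm$. Then $m(\0^-)=0$, and $f$ is an equilibrium with $a\equiv1$ at which $A$ has the eigenvalue $\lambda>0$. By Lemma~\ref{L:lin}, only finitely many eigenvalues have positive real part, and instability follows from \cite[Theorem~9.1.3]{L95}.
\end{proof}

\end{document}
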